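# Theory of the maximum pairing amplitude in molecular electron-phonon systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive an exact limit on Cooper pairing in the Holstein-Jahn-Teller Hamiltonian used for doped fullerenes, without the Coulomb repulsion. In the Holstein case, with the phonon frequency $\omega$ and $U=2E_p\gg\omega$, the anomalous average of any symmetry is at most a constant times $(\omega/U)\ln^{3/2}(U/\omega)$ per site at all temperatures $T\le\omega$. The constant is independent of the hopping, filling, dimension and system size. The same expression limits the condensate fraction and the density of electrons and holes excited out of the instantaneous Fermi sea. Thus Migdal's small parameter survives at every coupling, including the intermediate regime where the Migdal-Eliashberg equations fail. The proof converts the instability of the lattice against inhomogeneous deformations into an inequality for the free energy. The power of $\omega$ is that of the Eliashberg theory. Our bound concerns the order parameter; we do not prove a bound on $T_c$ itself.

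PACS numbers: 74.20.-z, 71.38.-k, 74.70.Wz

## 1. Introduction

Heavy ions are poor mediators of pairing. In the Migdal-Eliashberg theory [1] the gap is of the order of the phonon frequency when the coupling constant is $\lambda\sim1$, and it can be much larger only if $\lambda\gg1$ [2]. Alexandrov and Kabanov [3] argued that the theory never reaches the latter regime. In their picture a deformation that breaks the translational symmetry takes over at $\lambda\sim1$, whatever the adiabatic ratio, and only polarons lie beyond Migdal's theorem. They proposed that the polaronic narrowing of the band raises $T_c$, and applied this idea to $M_xC_{60}$ by combining a displacement transformation with Eliashberg-type equations.

Monte Carlo simulations [4] and recent variational studies [5] have confirmed the breakdown, and show that the states which follow it can be ordered, mixed or phase separated. How strongly such states can superconduct is less clear. Lattice stability has been used to suggest limits on $T_c$ [6] and on the resistivity [7]. Esterlis, Kivelson and Scalapino [8] proposed $T_c\lesssim0.1\,\omega$ on numerical and empirical grounds, while models with many phonon flavours can exceed this value [9].

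The rigorous bounds on $T_c$ of Ref. [10] take the Eliashberg equations as given. For the Hamiltonian problem there are exact bounds on spin and charge susceptibilities [11]. A bound on the order parameter by an overlap of phonon distributions has been obtained within an embedding approximation [12]. We know of no published proof that the phonon frequency limits pairing in the full Hamiltonian at intermediate coupling.

In this paper we give such a proof. For the Holstein model with the polaron shift $E_p=g^2\omega$ and $U=2E_p\ge3\omega$, the result is

$$
U\,\Big|\frac1N\sum_i\langle c_{i\downarrow}c_{i\uparrow}\rangle\Big|\le \mathrm{const}\cdot\omega\,\ln^{3/2}\frac U\omega ,\qquad T\le\omega, \tag{1}
$$

for any band structure. First, we bracket the exact free energy by the free energies of ions moving in scalar potentials. The distance between the brackets is governed by the *square* of the local density of electronic levels. Then we bound this square by the use of a deformation adapted to the instantaneous positions of the ions. This is the main step. As a result we obtain a form of Migdal's theorem valid at any coupling, and the bound on the order parameter, including Jahn-Teller modes.

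## 2. Electron-phonon Hamiltonian and adiabatic free energy

We consider $N$ molecules with $d$ spin-orbitals each ($\hbar=k_B=1$, $\beta=1/T$):

$$
H=H_{ph}+\sum_{m,m'}h_{mm'}(q)\,c^\dagger_mc_{m'},\qquad H_{ph}=\sum_{i,\nu}\frac{\omega_\nu}{2}\left(-\partial_{i\nu}^2+q_{i\nu}^2\right), \tag{2}
$$

$$
h(q)=h_0+\sum_{i,\nu}q_{i\nu}B_{i\nu}. \tag{3}
$$

Here $h_0$ is an arbitrary Hermitian matrix that includes the chemical potential. It may describe disorder, spin-orbit coupling or a magnetic field. Let $P_i$ project onto the orbitals of molecule $i$. The couplings $B_{i\nu}=P_iB_{i\nu}P_i$ are Hermitian. Our only requirement is that one mode, $\nu=0$, couples to the molecular charge: $B_{i0}=bP_i$ with $b\neq0$. The interaction enters through

$$
U=\frac{b^2}{\omega_0},\qquad \kappa=\max_i\sum_\nu\omega_\nu\|B_{i\nu}\|^2 . \tag{4}
$$

For the fullerene model of Ref. [3], $d=6$ and $\nu=0$ is the $A_g(2)$ mode. Then $U=2g^2\omega_0$ and $\kappa=2g^2\omega_0^3+32\sum_{H_g}g_\nu^2\omega_\nu^3$.

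We define

$$
u=\frac{U}{1+10T^2/\omega_0^2},\qquad \Omega=\sqrt{\frac\kappa u},\qquad L=\max\Big(1,\ \ln\frac{du}{\Omega}\Big), \tag{5}
$$

$$
\eta=5\Omega\sqrt L,\qquad \varepsilon=\frac{N\eta^2L}{u}=\frac{25N\Omega^2L^2}{u}. \tag{6}
$$

For the Holstein model at $T=0$ one has $u=U$ and $\Omega=\omega_0$. For $T\le\omega_0$ these values change by bounded factors. Since $\kappa\ge U\omega_0^2$, we always have $T<\eta/15$. We work at $T>0$, and the ground state follows by letting $T\to0$ at fixed $N$.

Let $E_j(q)$ be the eigenvalues of $h(q)$. The energy of the instantaneous Fermi sea is $\Phi(q)=\sum_j\min(E_j,0)$. For a scalar potential $W(q)$ we write

$$
\mathcal F[W]=-T\ln\mathrm{Tr}\,e^{-\beta(H_{ph}+W)},\qquad F_{BO}=\mathcal F[\Phi]. \tag{7}
$$

The functional $\mathcal F$ is increasing and concave in $W$. The Born-Oppenheimer free energy $F_{BO}$ contains the quantum motion of the ions, together with any self-trapping or charge order. All potentials below grow at most linearly with $q$, so the traces converge. We denote the exact free energy of a Hamiltonian $H'$ by $F(H')$.

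Let $A(q)$ be a Hermitian operator on a finite-dimensional space with trace "tr". Then

$$
F(H_{ph}+A)\ge\mathcal F\big[-T\ln\mathrm{tr}\,e^{-\beta A(q)}\big]. \tag{8}
$$

This is the thermal form of the Bratsev-Epstein inequality [13]. Indeed, the Trotter formula expresses the partition function as an integral of $\mathrm{tr}\prod_{l=1}^Me^{-\beta A(q_l)/M}$ with a positive weight. Hölder's inequality bounds this trace by $\prod_l(\mathrm{tr}\,e^{-\beta A(q_l)})^{1/M}$.

In the opposite direction, any smooth family of density matrices $\sigma(q)$ gives

$$
F(H_{ph}+A)\le\mathcal F\Big[\mathrm{tr}\,\sigma A+T\,\mathrm{tr}\,\sigma\ln\sigma+\frac12\sum_{i,\nu}\omega_\nu\,\mathrm{tr}\big(\partial_{i\nu}\sigma^{1/2}\big)^2\Big]. \tag{9}
$$

The last term is a Born-Huang correction [14]. To prove Eq. (9), take a phonon density matrix $\rho$ and form the trial state $\tilde\rho=\sigma^{1/2}(\rho\otimes1)\sigma^{1/2}$. Because $\mathrm{tr}\,\sigma^{1/2}\partial\sigma^{1/2}=0$, its kinetic energy exceeds that of $\rho$ exactly by the average of the last term.

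For the entropy we use the Araki-Lieb-Thirring inequality [15], $\mathrm{Tr}\,\tilde\rho^{\,r}\le\mathrm{Tr}\,\sigma^r(\rho\otimes1)^r$ for $r\ge1$. The two sides coincide at $r=1$, and differentiation there yields

$$
\mathrm{Tr}\,\tilde\rho\ln\tilde\rho\le\mathrm{Tr}\,\rho\ln\rho+\langle\mathrm{tr}\,\sigma\ln\sigma\rangle_\rho . \tag{10}
$$

The Gibbs variational principle and minimization over $\rho$ give Eq. (9). The same proof applies when the additional degree of freedom is a classical variable $\psi$. In that case $\sigma$ is a probability density and tr is the integral over $\psi$.

To estimate the Born-Huang term we introduce, for any $y>0$,

$$
\xi_y=(h^2+y^2)^{1/2},\qquad s_i(y)=\mathrm{Tr}\,P_i\,\xi_y^{-1},\qquad |s(y)|^2=\sum_is_i(y)^2 . \tag{11}
$$

The function $s_i(y)$ is the local density of levels weighted by a Cooper logarithm cut off at $y$. It decreases with $y$ and is at most $d/y$. Let $\xi_j$ denote the eigenvalues of $\xi_y$. In the eigenbasis of $h$ we have $|(B_{i\nu})_{jk}|^2\le\|B_{i\nu}\|^2(P_i)_{jj}(P_i)_{kk}$, and therefore

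$$
\sum_{i,\nu}\omega_\nu\sum_{j,k}\frac{|(B_{i\nu})_{jk}|^2}{\xi_j\xi_k}\le\kappa\,|s(y)|^2 . \tag{12}
$$

Two potentials will be needed,

$$
S(q)=\eta^2\sum_is_i(\eta),\qquad Y(q)=\frac{u\eta^2}{L}\,|s(\eta)|^2 . \tag{13}
$$

The Cauchy-Schwarz inequality gives $S\le\sqrt{Y\varepsilon}$. Hence for all $c,t>0$

$$
cS\le tY+\frac{c^2}{4t}\,\varepsilon . \tag{14}
$$

## 3. Lattice stability with broken translational symmetry

A large density of levels at the Fermi energy makes the lattice unstable. A uniform deformation, however, tests only the average of $s_i$. It leaves room for a small fraction of molecules with very large $s_i$, which could dominate Eq. (12). Their positions depend on $q$, so the deformation that removes them must depend on $q$ as well. In this section we construct it and show that

$$
\mathcal F[\Phi-Y/100]\ge F_{BO}-26\,\varepsilon . \tag{15}
$$

We begin with the electronic energy gained by a deformation. Let $a$ be any Hermitian matrix, and let $K$ be a function of $h$ with $0\le K\le1$. Let $\Pi$ project onto the negative levels of $h$. The Fermi-sea energy is the minimum of $\mathrm{Tr}\,h\gamma$ over $0\le\gamma\le1$. Using $\gamma=\Pi+(1-\Pi)K$ for $h-a$ and $\gamma=\Pi(1-K)$ for $h+a$, we obtain

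$$
\Phi(h+a)+\Phi(h-a)\le2\Phi(h)+\mathrm{Tr}\,|h|K-\mathrm{Tr}\,aK . \tag{16}
$$

Now fix $y>0$ and choose

$$
R=y\,\xi_y^{-1},\qquad K=R^3 . \tag{17}
$$

We introduce an auxiliary vector $\psi\in\mathbb C^{Nd}$ with the Gaussian density

$$
\ell_\psi(q)=\frac{\exp(-\psi^\dagger R^{-1}\psi)}{\det(\pi R)} . \tag{18}
$$

This vector is large where the levels close to the Fermi energy reside. The deformation is taken to be

$$
a=\sum_ia_iP_i,\qquad a_i=\theta u\,\|P_i\psi\|^2,\qquad \theta=\frac1{10L}, \tag{19}
$$

and we write $|a|^2=\sum_ia_i^2$. At fixed $\psi$ it is independent of $q$, so shifting the ions produces no Jacobian.

Let $\mu$ be the Gaussian measure of closed imaginary-time paths of $H_{ph}$, and let $Z_{ph}$ be its partition function. Since $\ell_\psi$ is normalized,

$$
e^{-\beta F_{BO}}=Z_{ph}\int d\psi\int d\mu\;\ell_\psi(q(0))\exp\Big(-\int_0^\beta\Phi(q(\tau))\,d\tau\Big). \tag{20}
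$$

At fixed $\psi$ we change the path variables as

$$
q_{i0}(\tau)\to q_{i0}(\tau)\pm w(\tau)\,\frac{a_i}{b},\qquad w(\tau)=6\,\frac\tau\beta\Big(1-\frac\tau\beta\Big). \tag{21}
$$

This replaces $h$ by $h\pm wa$. It leaves $\ell_\psi(q(0))$ unchanged, because $w$ vanishes at both ends. The time average of $w$ is unity. The phonon action acquires a term linear in $q$, which is odd in the sign of the shift, and the constant

$$
\frac{|a|^2}{2U}\int_0^\beta\Big(w^2+\frac{\dot w^2}{\omega_0^2}\Big)d\tau=\frac35\,\frac{\beta|a|^2}{u}. \tag{22}
$$

We average the two resulting expressions for Eq. (20), and bound the arithmetic mean of the integrands from below by their geometric mean. The linear term cancels. Applying Eq. (16) at each time, we find

$$
e^{-\beta F_{BO}}\ge Z_{ph}\int d\psi\int d\mu\;e^{I},
$$

$$
I=\ln\ell_\psi(q(0))-\frac{3\beta|a|^2}{5u}-\int_0^\beta\Big(\Phi+\frac12\mathrm{Tr}\,|h|K-\frac{w(\tau)}2\mathrm{Tr}\,aK\Big)d\tau . \tag{23}
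$$

The measure $\mu$ is invariant under translations of the time circle. By Jensen's inequality we may therefore replace $I$ with its average over these translations. This turns $\ln\ell_\psi(q(0))$ into its time average and $w$ into unity. Thus

$$
e^{-\beta F_{BO}}\ge\int d\psi\;\mathrm{Tr}\exp\big[-\beta\,(H_{ph}+V_\psi-T\ln\ell_\psi)\big], \tag{24}
$$

where

$$
V_\psi=\Phi+\frac{3|a|^2}{5u}+\frac12\mathrm{Tr}\,|h|K-\frac12\mathrm{Tr}\,aK .
$$

We apply Eq. (9) to the right-hand side with $\sigma=\ell_\psi$. The two logarithmic terms cancel, and the remaining integrals over $\psi$ are Gaussian. First,

$$
\overline{a_i}=\theta uy\,s_i,\qquad \overline{a_i^2}\le2\,\overline{a_i}^{\,2},\qquad \mathrm{Tr}\,P_iK=-y^2\,\partial_ys_i , \tag{25}
$$

where the bar denotes the average with $\ell_\psi$. Second,

$$
\int d\psi\,\big(\partial_{i\nu}\ell_\psi^{1/2}\big)^2=\frac14\mathrm{Tr}\,(R^{-1}\partial_{i\nu}R)^2=\frac14\sum_{j,k}\frac{|(B_{i\nu})_{jk}|^2}{\xi_j\xi_k}\Big(\frac{\xi_j-\xi_k}{E_j-E_k}\Big)^2 . \tag{26}
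$$

Here and below, a quotient at coinciding energies means its limit. The last factor is at most unity, so Eq. (12) bounds the Born-Huang term by $\kappa|s(y)|^2/8$. We arrive at $F_{BO}\le\mathcal F[\Phi+D_y]$ with

$$
D_y=\frac\kappa8|s(y)|^2+\frac65\theta^2uy^2|s(y)|^2+\frac{\theta uy^3}{4}\,\partial_y|s(y)|^2+\frac{y^3}{2}\mathrm{Tr}\,|h|\,\xi_y^{-3}. \tag{27}
$$

To make $\ell_\psi$ bounded in the use of Eq. (10), one can replace $R$ by $R+\delta$ in Eq. (18) and let $\delta\to0$ at this point. The replacement lowers Eq. (26) and changes the other terms by $O(\delta)$, uniformly in $q$.

The third term of Eq. (27) is the gain, and it is a derivative with respect to the energy scale. We therefore average over $\eta\le y\le\eta_1=\eta e^L$ with the weight $2\eta^2dy/y^3$. The total weight is less than unity, and we assign the remainder to $D=0$. Concavity gives $F_{BO}\le\mathcal F[\Phi+\bar D]$ for the averaged potential $\bar D$.

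The last term is estimated with

$$
\int_\eta^\infty\frac{|E|\,dy}{(E^2+y^2)^{3/2}}=\frac{|E|}{\xi(\xi+\eta)}\le\frac1\xi,\qquad \xi=\sqrt{E^2+\eta^2}. \tag{28}
$$

Using $|s(y)|\le|s(\eta)|$ in the first two terms, we obtain

$$
\bar D\le\Big(\frac\kappa8+\frac{12}5\theta^2u\eta^2L-\frac{\theta u\eta^2}2\Big)|s(\eta)|^2+\frac{\theta u\eta^2}{2}|s(\eta_1)|^2+S . \tag{29}
$$

Since $\kappa=u\eta^2/(25L)$, the bracket equals $(0.005+0.024-0.05)\,u\eta^2/L$. Since $\eta_1\ge du$, we have $|s(\eta_1)|^2\le N/u^2$. Consequently

$$
\bar D\le-\frac Y{50}+\frac\varepsilon{20}+S\le-\frac Y{100}+26\,\varepsilon, \tag{30}
$$

where Eq. (14) was used in the last step. This proves Eq. (15).

## 4. Nonadiabatic corrections and Migdal's theorem at any coupling

We return to the full Hamiltonian. From now on $\xi_j=(E_j^2+\eta^2)^{1/2}$.

For an upper bound on $F(H)$ we take in Eq. (9) the free-fermion state $\sigma$ with the one-particle density matrix $\gamma=\frac12(1-h\,\xi_\eta^{-1})$. Its term $T\,\mathrm{tr}\,\sigma\ln\sigma$ is negative and can be dropped. Its energy obeys

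$$
\mathrm{Tr}\,h\gamma-\Phi=\sum_j\frac{\eta^2|E_j|}{2\xi_j(\xi_j+|E_j|)}\le\frac S4 . \tag{31}
$$

To find the Born-Huang term, let $V$ be the isometry with the two blocks $\gamma^{1/2}$ and $(1-\gamma)^{1/2}$. For two free-fermion states, $\mathrm{tr}\,\sigma^{1/2}\sigma'^{1/2}=\det V^\dagger V'$. Expanding to second order gives, in the Hilbert-Schmidt norm,

$$
\mathrm{tr}\,(\partial\sigma^{1/2})^2=\|\partial V\|_2^2-\|V^\dagger\partial V\|_2^2\le\|\partial V\|_2^2 . \tag{32}
$$

Write $E_j+i\eta=\xi_je^{2i\vartheta_j}$ with $0<\vartheta_j<\pi/2$. The blocks of $V$ are then $\sin\vartheta$ and $\cos\vartheta$, and

$$
\|\partial_{i\nu}V\|_2^2=\sum_{j,k}|(B_{i\nu})_{jk}|^2\,\frac{4\sin^2[(\vartheta_j-\vartheta_k)/2]}{(E_j-E_k)^2}\le\frac12\sum_{j,k}\frac{|(B_{i\nu})_{jk}|^2}{\xi_j\xi_k}. \tag{33}
$$

Here we used $(E_j-E_k)^2\ge4\xi_j\xi_k\sin^2(\vartheta_j-\vartheta_k)$, and $4\sin^2(x/2)\le2\sin^2x$ for $|x|\le\pi/2$. By Eq. (12) the Born-Huang term is at most $\kappa|s(\eta)|^2/4=Y/100$.

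Together with Eq. (14) this gives $F(H)\le\mathcal F[\Phi+Y/50]+2\varepsilon$. The function $t\mapsto\mathcal F[\Phi+tY]$ is concave, and by Eq. (15) its slope at $t\ge0$ is at most $2600\,\varepsilon$. Hence

$$
F(H)\le F_{BO}+54\,\varepsilon . \tag{34}
$$

For the lower bound we count excitations of the instantaneous Fermi sea. At each $q$, put $f_j=c_j$ if $E_j\ge0$ and $f_j=c_j^\dagger$ if $E_j<0$. The electronic part of $H$ becomes $\Phi+\sum_j|E_j|f_j^\dagger f_j$. Define

$$
N_{ex}=\sum_jf_j^\dagger f_j,\qquad Q=\sum_j\xi_jf_j^\dagger f_j\ge\eta N_{ex}. \tag{35}
$$

We apply Eq. (8) to $H-Q/2-Y/200$. Each level lowers the electronic free energy from $\Phi-Y/200$ by

$$
T\ln\big(1+e^{-\beta(|E_j|-\xi_j/2)}\big)\le\frac{2\eta^2}{\xi_j}. \tag{36}
$$

Indeed, if $\xi_j\le2\eta$, then $|E_j|-\xi_j/2\ge-\eta/2$ and the left side is less than $\eta$. If $\xi_j>2\eta$, then $|E_j|-\xi_j/2\ge\xi_j/3$ and the left side is at most $3T^2/\xi_j$.

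The sum over levels is thus at most $2S\le Y/200+200\,\varepsilon$. Equation (15) now yields

$$
F(H-Q/2-Y/200)\ge F_{BO}-226\,\varepsilon\ge F(H)-280\,\varepsilon . \tag{37}
$$

Since $Q$ and $Y$ are nonnegative, $F(H)\ge F_{BO}-226\,\varepsilon$ as well. The Peierls-Bogoliubov inequality turns Eq. (37) into $\langle Q/2+Y/200\rangle\le280\,\varepsilon$ in the exact equilibrium state. With $C=6\times10^4$, a value that will serve in all the final formulas, we have

$$
\frac{|F(H)-F_{BO}|}{N}\le C\,\frac{\Omega^2L^2}{u},\qquad \frac{\langle N_{ex}\rangle}{N}\le C\,\frac{\Omega L^{3/2}}{u},\qquad \frac1N\sum_i\langle s_i(\eta)^2\rangle\le C\,\frac{L^2}{u^2}. \tag{38}
$$

These inequalities give a precise form to the assertion of Ref. [3] that only polarons lie beyond Migdal's theorem. For $\Omega\ll u$, whatever happens at $\lambda\sim1$ is already contained in the adiabatic potential $\Phi$, up to the errors in Eq. (38). The electrons remain in the Fermi sea of the deformed lattice, apart from a density $\Omega/u$ times logarithms. No electronic gap or Fermi-liquid assumption has been used.

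The restriction $\lambda\lesssim1$ can also be made exact. Consider the density of instantaneous levels in a triangular window of half-width $x$,

$$
\mathcal N(x)=\frac{2\langle G\rangle}{Nx^2},\qquad G(q)=\frac12\sum_j\max(x-|E_j|,\,0). \tag{39}
$$

One has $\Phi(h+x)+\Phi(h-x)=2\Phi-2G$. Shifting all $q_{i0}$ by $\pm x/b$ and using concavity, we get

$$
\mathcal F[\Phi-G]\ge F_{BO}-\frac{Nx^2}{2U}.
$$

Equations (8), (36) and (14), followed by concavity and Eq. (15), give

$$
F(H-G/2)\ge\mathcal F\Big[\Phi-\frac G2-\frac Y{200}\Big]-200\,\varepsilon\ge F_{BO}-\frac{Nx^2}{4U}-213\,\varepsilon . \tag{40}
$$

With Eq. (34) it follows that $\langle G\rangle\le Nx^2/(2U)+534\,\varepsilon$. Therefore

$$
U\mathcal N(x)\le1+C\,\frac Uu\Big(\frac{\Omega L}{x}\Big)^2 . \tag{41}
$$

For one band with two spin directions, $U\mathcal N/2$ is the coupling constant $\lambda$ formed with the bare phonon stiffness and the actual levels. At $T\le\omega_0$ and on scales $x\gg\Omega L$ it cannot appreciably exceed $1/2$, however large the density of states of $h_0$ may be. The same threshold appears in the Kubo-Kishi bound for the spin susceptibility of the attractive Hubbard model [11].

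## 5. Upper bound on the superconducting order parameter

Let $\Gamma$ be any antisymmetric matrix with the operator norm $\|\Gamma\|\le1$, and put

$$
X=\frac12\sum_{m,m'}\Gamma_{mm'}c_mc_{m'}+\mathrm{H.c.} \tag{42}
$$

This covers singlet, triplet, extended and spatially modulated pairing. At fixed $q$ we express $X$ through the operators $f_j$:

$$
X=\sum_{j,k}M_{jk}f_j^\dagger f_k+\frac12\sum_j\big(f_j\Lambda_j+\mathrm{H.c.}\big),\qquad \Lambda_j=\sum_k\Lambda_{jk}f_k . \tag{43}
$$

The Hermitian matrix $M$ comes from the blocks of $\Gamma$ connecting positive and negative levels. The matrix $\Lambda$ comes from the two diagonal blocks. Both have norm at most unity. Hence the first sum is at most $N_{ex}\le Q/\eta$, and $\Lambda_j\Lambda_j^\dagger\le1$.

The positivity of $(tf_j+\Delta\Lambda_j^\dagger)^\dagger(tf_j+\Delta\Lambda_j^\dagger)$ implies, for $t>0$,

$$
\Delta\,(f_j\Lambda_j+\mathrm{H.c.})\le t\,f_j^\dagger f_j+\Delta^2/t . \tag{44}
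$$

We choose $t=\xi_j/2$ and $\Delta=\eta/4$. Summing over $j$ and using Eq. (14), we obtain the operator inequality

$$
\frac\eta4X\le\frac Q2+\frac S{16}\le\frac Q2+\frac Y{200}+\varepsilon . \tag{45}
$$

By Eq. (37), the free energy in a pairing field, $F_\Delta=F(H-\Delta X)$, satisfies $F_{\eta/4}\ge F_0-281\,\varepsilon$.

The function $F_\Delta$ is concave. It is also even, since $c\to ic$ reverses $X$ and preserves $H$. Hence $F_\Delta\le F_0$, and for $0\le\Delta\le\eta/8$

$$
\langle X\rangle_\Delta\le\frac{F_\Delta-F_{\eta/4}}{\eta/4-\Delta}\le\frac{2248\,\varepsilon}{\eta}. \tag{46}
$$

Our main result follows. For every Hamiltonian of the form (2), (3), every $N$, every $T$ and every $\|\Gamma\|\le1$,

$$
\boxed{\ \frac{\langle X\rangle_\Delta}{N}\le C\,\frac{\Omega}{u}\,L^{3/2},\qquad 0\le\Delta\le\frac\eta8 .\ } \tag{47}
$$

The bound is uniform, so it holds for the spontaneous order parameter, defined by taking $N\to\infty$ and then $\Delta\to0$. On-site singlet pairing in the Holstein model gives Eq. (1).

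A bound without any symmetry-breaking field is also available. Yang's number of condensed pairs [16] is

$$
N_0=\max_\Gamma\,\langle A^\dagger A\rangle,\qquad A=\frac12\sum_{m,m'}\Gamma_{mm'}c_mc_{m'},\qquad \|\Gamma\|_2^2=2 . \tag{48}
$$

At fixed $q$ we split $A=A_1+A_2+A_3$ into terms of the types $ff$, $f^\dagger f$ and $f^\dagger f^\dagger$. They contain the blocks $\Gamma^{++}$, $\Gamma^{-+}$ and $\Gamma^{--}$, respectively. The Cauchy-Schwarz inequality in the index of the last operator gives

$$
A_1^\dagger A_1\le\tfrac14\|\Gamma^{++}\|_2^2N_{ex},\qquad A_2^\dagger A_2\le\|\Gamma^{-+}\|_2^2N_{ex},\qquad A_3A_3^\dagger\le\tfrac14\|\Gamma^{--}\|_2^2N_{ex}. \tag{49}
$$

Moreover $[A_3^\dagger,A_3]\le\frac12\|\Gamma^{--}\|_2^2\le1$. It follows that $A^\dagger A\le3(N_{ex}+1)$. Since $\langle N_{ex}\rangle\le560\,\varepsilon/\eta$, we find

$$
N_0\le CN\,\frac\Omega u\,L^{3/2}+3 . \tag{50}
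$$

Finally, we compare these results with the approximate theories. At a fixed small $\lambda$ the Eliashberg equations give $U\langle c_\downarrow c_\uparrow\rangle\propto\omega_0$. If they are correct there, the first power of $\Omega$ in Eq. (47) cannot be improved. This comparison is not used in the proof.

In the ground state of the Holstein model $\Omega/u=1/(2g^2)$, so at large $g^2$ Eq. (47) becomes a constant times $(\ln g^2)^{3/2}/g^2$. It contains neither the bandwidth nor the adiabatic ratio. Thus the factor $e^{g^2}$ in the polaronic density of states [3] cannot raise the electronic pairing potential above $\omega_0$ by more than a constant and a power of the logarithm.

Additional Jahn-Teller modes increase $\kappa$ at fixed $U$ and so raise $\Omega$. This is consistent with the many-flavour exceptions of Ref. [9].

## 6. Conclusion

The instability that ends the Migdal-Eliashberg regime also limits the pairing beyond it. A lattice that is free to deform cannot keep a large local density of levels at the Fermi energy, Eq. (15). The nonadiabatic corrections are then small at every coupling, Eq. (38), and so are the order parameter and the condensate fraction, Eqs. (47) and (50). The result includes all vertex corrections, polarons, bipolarons and states of broken translational symmetry. It proves, up to a logarithmic factor, an order-parameter counterpart of the bound proposed in Ref. [8].

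The result has the following limits.

- It does not bound $T_c$. A relation $T_c\lesssim U\langle c_\downarrow c_\uparrow\rangle_{T=0}$, as in the BCS theory, would turn Eq. (1) into $T_c\lesssim\omega\ln^{3/2}(U/\omega)$. We have not proved such a relation.
- The estimates hold at all temperatures, but they have the strength of Eq. (1) only for $T\lesssim\omega_0$.
- The Coulomb repulsion is not included. It can produce pairing of its own, which need not be limited by $\omega$.
- The constant $C$ is large and has not been optimized. The bounds restrict the dependence on the ion mass and on the coupling, but they give no numerical constraint for $K_3C_{60}$, where $\Omega$ and $U$ are comparable.
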